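\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,booktabs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\dd}{\mathsf d}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\sig}{\operatorname{sig}}
\newcommand{\ang}[1]{\langle #1\rangle}

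\title{Hyperbolic geometry from Haagerup--Izumi modular categories:\\
deformed fusion rules, signatures, torsion and trace fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A word in $L$ and $R$ of odd trace defines a hyperbolic once-punctured-torus bundle. Through the finite quantum dilogarithm of Radchenko--Wheeler it also defines a non-unitary modular category, with grafted fusion rules of Haagerup--Izumi type. We show that the category sees the hyperbolic geometry of the bundle.

The fusion rules have an associative deformation in which every fusion coefficient is multiplied by an explicit power of a parameter $t$. The characters of the deformed ring are flat connections on the bundle, and its handle-gluing operator is the adjoint torsion times a peripheral eigenvalue. At $t=-1$ it is the signature ring of the category. Hence the signatures of the TQFT state spaces are power sums of the torsions of the parabolic representations of the bundle, up to an explicit term, and the invariant trace field of the bundle is a direct factor of the signature algebra.
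\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The problem}

The double of a Haagerup--Izumi category has modular data grafted from two finite metric groups \cite{EG,GSY}. Gang and Kim \cite{GK} met non-unitary data of this form in $S$-fold theories, which are attached to once-punctured-torus bundles $M_\varphi$. Evans \cite{Ev} studied the Bethe vacua for every monodromy $\varphi$, asking what their handle-gluing operators mean. He assumes the grafting fusion rules, and he compares the vacua with flat connections that are reducible on the fibre. The complete hyperbolic structure lies on a different locus, the Markov locus, which his comparison excludes.

Modular categories with these fusion rules now exist for every word of odd trace, by work of Radchenko--Wheeler \cite{RW} and Garoufalidis--Radchenko--Wheeler \cite{GRW}. Their modular data depend only on linking forms. So the basic question behind the correspondence is still there: what has the category to do with the \emph{hyperbolic} manifold $M_\varphi$?

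\subsection{This paper}

The answer is in the signatures. The state spaces of a non-unitary TQFT carry indefinite Hermitian forms. We show that the Markov locus computes their signatures, just as the reducible locus computes their dimensions. The two computations are the values at $t=-1$ and $t=1$ of one ring, whose basis is given by closed orbits of the monodromy flow.

\subsection{Main results}

Throughout, $\varphi$ is a word in $L=\begin{psmallmatrix}1&1\\0&1\end{psmallmatrix}$ and $R=\begin{psmallmatrix}1&0\\1&1\end{psmallmatrix}$ of odd trace $k\ge3$, with stretch factor $\lambda>1$. The grafting fusion ring has a basis $\{o,b\}\sqcup X$, where $o$ is the unit and $X$ is the set of nonzero fixed points of $\varphi$ on $(\R^2/\Z^2)/\pm$. Section~\ref{sec:ring} defines a commutative algebra $\B_\varphi$ over $\Z[t^{\pm1/2}]$ by multiplying each fusion coefficient $N_{xyz}$ by $t^{p(x,y,z)}$, where $p$ is the winding number of an elliptic function. Its \emph{handle-gluing element} $\Omega$ is the sum of the squares of the basis elements.

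A \emph{vacuum} at $t$ is a $\varphi$-fixed $SL(2,\C)$ character $\chi$ of the punctured torus whose boundary trace is $t+t^{-1}$. Its adjoint torsion is $\Tor(\chi)=3-\tr d\varphi_\chi$, with $d\varphi$ taken on the character variety $\C^3$, as in \cite{Ev}. To a vacuum we attach numbers $\psi_\chi(o)=1$, a peripheral eigenvalue $\psi_\chi(b)=m$, and traces $\psi_\chi(x)$ of the holonomy along closed orbits (Section~\ref{sec:vacua}).

\begin{maintheorem}[The deformed fusion rules]\label{thm:A}
The algebra $\B_\varphi$ is associative. For $t\ne\pm1$ every vacuum $\chi$ gives a character $\psi_\chi$ of $\B_\varphi$, and
\[
\psi_\chi(\Omega)=-m\,\Tor(\chi).
\]
For all but finitely many $t$ there are $k+1$ vacua, and they give all the characters.
\end{maintheorem}

At $t=1$ the ring is the grafting fusion ring, and $\Omega$ takes the values $k-2$, $k+2$ and $\lambda^{\pm1}(k^2-4)$. Up to the factor $2^{\#L}$ these are the handle-gluing values of \cite{Ev}.

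Let $\D_\varphi$ be the modular category left when the pointed factor is removed from the centre of the Radchenko--Wheeler category (Section~\ref{sec:cat}). It has the fusion rules and dimensions of the theory $\mathrm{TFT}_0$ of \cite{Ev}. The \emph{signature ring} of a Hermitian modular category \cite{DM} is defined like the fusion ring, with the signature of $\Hom(z,x\otimes y)$ in place of its dimension. Its basis is defined up to signs.

\begin{maintheorem}[The signature ring]\label{thm:B}
The category $\D_\varphi$ is Hermitian. For every Hermitian structure its signature ring is $\B_\varphi$ at $t=-1$, in the rescaled basis $\hat x$ of Section~\ref{sec:minus}.
\end{maintheorem}

Call a vacuum at $t=-1$ \emph{parabolic} if it is not the quaternionic character $(0,0,0)$. The holonomy of the complete hyperbolic structure gives a parabolic vacuum. Let $V_g(x_1,\dots,x_n)$ be the state space of $\D_\varphi$ on a surface of genus $g$ with marked points labelled by $x_i\in X$.

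\begin{maintheorem}[Torsion and the trace field]\label{thm:C}
For $g\ge2$ and $n\ge0$,
\[
\sig V_g(x_1,\dots,x_n)=\sum_{\chi\ \mathrm{parabolic}}\bigl(-\Tor(\chi)\bigr)^{g-1}\prod_{i=1}^n\psi_\chi(\hat x_i)\;+\;2\cdot3^{g-1}\cos\frac{\pi(g-1-n)}3 .
\]
The invariant trace field of $M_\varphi$ is a direct factor of the signature ring tensored with $\Q$.
\end{maintheorem}

At the hyperbolic vacuum $\psi(\hat x)=\pm2\cosh(\ell_x/2)$, where $\ell_x$ is the complex translation length of a closed orbit in the quotient of $M_\varphi$ by its elliptic involution. So these lengths can be read from the eigenvalues of the signed fusion matrices.

\smallskip\noindent\emph{What remains.} Even trace is not treated. Godfard \cite{Go} refines dimensions and signatures to Hodge polynomials. It is natural to conjecture that $\B_\varphi$ is his Hodge ring of $\D_\varphi$, but only its values at $t=\pm1$ are identified here.

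\subsection{What is proved and what is assumed}

No physical hypothesis is used. We work with characters, so we do not need the shape coordinates of \cite{Ev}. Theorem~\ref{thm:A} uses only classical tools. Theorems~\ref{thm:B} and~\ref{thm:C} also use the construction of the category and of its centre \cite{Iz,RW,GRW}, stated in Section~\ref{sec:cat}. The numerical example in Section~\ref{sec:example} uses two polynomials computed in \cite{Ev}; nothing else depends on them.

\subsection{Relation to the literature}

Signature rings are due to Deroin--March\'e \cite{DM}. The closest earlier results, and the model for Theorem~\ref{thm:C}, are those of March\'e \cite{Ma} and March\'e--Yoon \cite{MY}. They relate the signatures of the $SU(2)$ and $SO(3)$ theories to trace fields and torsions of two-bridge knots. There the ring is generated by one small object, and all signs are signs of quantum integers. Here there is no small object, and some of the signs have to be found indirectly.

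Theorem~\ref{thm:A} is a topological analogue of Kontsevich's Hecke algebra for the projective line with four punctures \cite{Ko}, with the monodromy in the role of Frobenius. The kernel in Section~\ref{sec:product} is a multiplication kernel for the Lam\'e equation, of the kind studied by Kontsevich--Odesskii \cite[\S3.3]{KO}. Lemma~\ref{lem:phase} rests on Shintani's double sine formula; compare \cite{Kp,RW}. Vertex operator algebras for particular Haagerup--Izumi families are the subject of \cite{Ev2,ER}, and are not used here.

\subsection{Organisation}

Part~\ref{part:one} proves Theorem~\ref{thm:A} by the Lefschetz formula. Part~\ref{part:two} proves Theorems~\ref{thm:B} and~\ref{thm:C} and ends with the word $L^3R^3$.

\part{The deformed fusion rules}\label{part:one}

\section{The word and its ring}\label{sec:ring}

This section defines $\B_\varphi$ and records the parity of its exponents.

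Let $\T=\R^2/\Z^2$, and fix $v\neq0$ with $\varphi v=\lambda^{-1}v$. Since $k$ is odd, $\varphi$ permutes the three points of order two cyclically. The groups $A_\mp=\ker(\varphi\mp1)\subset\T$ have the coprime odd orders $k\mp2$. Put $X_\mp=(A_\mp\smallsetminus0)/\pm$ and $X=X_-\sqcup X_+$. Put $J_x=1$ on $X_-\cup\{o,b\}$ and $J_x=-1$ on $X_+$. Then
\[
|X|=k-1,\qquad \sum_{x\in X}J_x=-2 .
\]
In formulae involving points of $\T$, the label $b$ stands for $0$. For $x,y,z\in X\cup\{b\}$ the grafting fusion rules are $N_{xyz}=1$, with one exception. If $x\pm y\pm z=0$ for some signs and the three points are not all zero, then $N_{xyz}=2$ when they lie in $A_-$, and $N_{xyz}=0$ when they lie in $A_+$.

For $\tau$ in the upper half plane put $z_\tau(x)=x_2\tau-x_1$, and orient $\R^2$ by $z_\tau$. Choose a path $\tau_s$, $0\le s\le1$, with $\tau_0=\varphi\tau_1$. The maps $e_s=z_{\tau_s}/z_{\tau_s}(v):\R^2\to\C$ satisfy
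\[
e_s(v)=1,\qquad e_1=\lambda\,e_0\circ\varphi .
\]
Weierstrass functions of $x$ are evaluated at $e_s(x)$, for the lattice $e_s(\Z^2)$. The \emph{winding} of a nonvanishing function of $s$ is the change in its argument divided by $2\pi$.

Let $\dd(x)$ be the winding of the Klein form $\mathfrak k(z)=e^{-z\eta(z)/2}\sigma(z)$ at $x$, where $\eta$ is the $\R$-linear quasi-period map. Changing the lift of $x$ multiplies $\mathfrak k$ by a constant, so $\dd$ is an even function on $\T\smallsetminus0$. Put $\dd(0)=0$, which is the limit of $\dd(\delta v)$ as $\delta\to0$. Define
\begin{align*}
p(x,y,z)&=\textstyle\sum_{\pm,\pm}\dd(x\pm y\pm z)-\dd(2x)-\dd(2y)-\dd(2z),\\
\hat p(x,y,z)&=p(x,y,z)-p(0,0,x)-p(0,0,y)-p(0,0,z)\\
&=\textstyle\sum_{\pm,\pm}\dd(x\pm y\pm z)-4\dd(x)-4\dd(y)-4\dd(z).
\end{align*}

\begin{lemma}[The exponents]\label{lem:p}
Let $x,y,z\in X\cup\{b\}$ with $N_{xyz}\ne0$. Then $2p(x,y,z)$ is an integer, independent of the path, and $(-1)^{2p}=J_xJ_yJ_z$. If $x\pm y\pm z=0$ then $p=0$. If $z=0$ then $\hat p$ is even.
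\end{lemma}

\begin{proof}
The function
\[
\Delta(x,y,z)=\frac{\sigma(x+y+z)\,\sigma(x+y-z)\,\sigma(x-y+z)\,\sigma(-x+y+z)}{\sigma(2x)\,\sigma(2y)\,\sigma(2z)}
\]
is symmetric, and is periodic and odd in each variable. It is homogeneous of degree one, and it is unchanged when $\sigma$ is replaced by $\mathfrak k$. If none of its arguments vanishes, $p$ is its winding, and its two end values have ratio $\lambda J_xJ_yJ_z$.

In the same way, for distinct $x,y\in X$, the number $-p(0,0,x)$ is the winding of $\wp'(x)$, and $\frac12\hat p(x,y,0)$ is the winding of $\wp(x)-\wp(y)$, which is an integer. In the remaining cases $x\pm y\pm z=0$, and the terms of $p$ cancel. Finally $\hat p(x,x,0)=-2p(0,0,x)$ and $\hat p(x,0,0)=0$.
\end{proof}

Write $t=w^2$. The algebra $\B_\varphi$ is free over $\Z[w^{\pm1}]$ on $\{o,b\}\sqcup X$, with unit $o$ and
\begin{equation}\label{eq:ring}
x\cdot y=\delta_{xy}\,o+\sum_{z\in X\cup\{b\}}N_{xyz}\,t^{p(x,y,z)}\,z\qquad(x,y\in X\cup\{b\}).
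\end{equation}
We write $\varepsilon$ for the coefficient of $o$.

\section{The vacua and the torsion formula}\label{sec:vacua}

This section defines the vectors $\psi_\chi$, counts the vacua, and shows that the $\psi_\chi$ are orthogonal, with norms given by the torsion.

\subsection{Holonomy along closed orbits}

The characters of $\pi_1(\T\smallsetminus0)$ form $\C^3$, and the boundary trace is $\tr\partial=\mathsf x^2+\mathsf y^2+\mathsf z^2-\mathsf{xyz}-2$. Let $\chi$ be any character with $\tr\partial=t+t^{-1}$ and $t\ne1$. It is irreducible, so it determines a local system $\V$. Replace the puncture by its circle of directions, and take the direction $v$ as base point.

The map $-1$ lifts to an involution $\iota$ of $\V$, unique up to sign. So $\V$ is a representation of the orbifold group $\Gamma=\ang{r_1,r_2,r_3\mid r_i^2}$ of $(\T\smallsetminus0)/\pm$. The $r_i$ have equal determinants, and by irreducibility they are reflections. The positive half turn about $0$ is $\kappa=r_1r_2r_3$, with $\kappa^2=\partial$ and $\det\kappa=-1$. Exactly one sign of $\iota$ gives $\kappa$ the eigenvalues
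\[
-w,\qquad w^{-1},
\]
and we choose it. Put $\ell=\ker(\kappa+w)$. This is a line unless $\chi=(0,0,0)$.

Now let $\chi\ne(0,0,0)$ be a vacuum. Then $\varphi$ lifts to $\V$, uniquely up to a scalar. The lift commutes with $\iota$, because $\iota$ is canonical, so its action $\varphi_v$ on $\V_v$ commutes with $\kappa$. Normalise it by $\varphi_v|_\ell=1$, and let $m$ be the other eigenvalue of $\varphi_v$. Define
\[
\psi(o)=1,\qquad \psi(b)=m,\qquad
\psi(x)=\begin{cases}\tr(\varphi\mid\V_{2x}),&x\in X_-,\\ \tr(\iota\varphi\mid\V_{2x}),&x\in X_+.\end{cases}
\]
The operator whose trace is $\psi(x)$ has determinant $J_xm$. At a parabolic vacuum $\kappa$ is a Jordan block, so $m=1$.

\subsection{The count}

\begin{lemma}[The number of vacua]\label{lem:count}
The map $\tr\partial$ from the fixed set of $\varphi$ in $\C^3$ to $\C$ is finite. For all but finitely many $t$ there are $k+1$ vacua, all with $\Tor\ne0$. As $t\to-1$, exactly two of them tend to $(0,0,0)$, and exactly one tends to each parabolic vacuum with $\Tor\ne0$.
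\end{lemma}

\begin{proof}
\emph{Finiteness.} The fixed set is affine, so it suffices to show that the map is proper. If it is not, there is a fixed character over a non-archimedean field with $|\tr\partial|\le1$ and with a coordinate of absolute value greater than $1$. We argue on the Farey tessellation, as in \cite{Bo}.

The traces of the slopes along the Farey path of $\varphi$ are periodic. Let $u$ be one of largest absolute value $\mu>1$. The traces of its Farey neighbours are $y_j=A\theta^j+B\theta^{-j}$, where $\theta+\theta^{-1}=u$, $|\theta|=\mu$ and $AB=(u^2-\tr\partial-2)/(u^2-4)$. So $|AB|=1$, and there is $j_0\in\R$ with $|y_j|=\mu^{|j-j_0|}$ for $j\ne j_0$, and $|y_j|\le1$ for $j=j_0$.

The neighbours lying on the path form a block of at least three. At each end of the block $y_jy_{j+1}=u+u'$, with $u'$ on the path. Hence $|y_jy_{j+1}|\le\mu$ there, which forces $j\le j_0\le j+1$. So the block has exactly three members, of absolute values $\mu$, at most $1$, and $\mu$. The same argument applies to its last member, whose middle neighbour must again be $y_{j_0}$. By induction the path turns about one slope for ever. This is impossible, since the word contains both letters.

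\emph{Local counts.} At a smooth point of a level surface of $\tr\partial$ we have $\Tor=\det(1-d\varphi)$ on the tangent plane. So a vacuum there with $\Tor\ne0$ deforms uniquely with $t$.

At the nodes $(2,2,2)$ and $(0,0,0)$, the map $d\varphi$ has eigenvalues $1,\lambda^{\pm2}$ and $1,e^{\pm2\pi i/3}$ respectively. So $\Tor$ is $4-k^2$ and $3$. Let $e$ be the fixed vector. The Hessian of $\tr\partial$ is non-degenerate and invariant, so it is nonzero on $e$. The points near the node with $\varphi(\chi)-\chi\in\C e$ form a smooth curve tangent to $e$. With $s$ a parameter on it, $\varphi(\chi)-\chi=\delta(s)e$ and $\delta=O(s^2)$. Invariance of $\tr\partial$ gives $\delta(s)(cs+O(s^2))=0$ with $c\ne0$, so $\delta=0$. Thus the fixed set is this curve, and $\tr\partial$ has local degree two on it.

\emph{The fibre at $t=1$.} The surface $\tr\partial=2$ is $(\C^\times)^2/\pm$. Its fixed points are the trivial character and $k-1$ smooth points, at which $\Tor=\det(1\mp\varphi)=2\mp k$ (compare \cite{Ev}). So for $t\ne1$ near $1$ there are $k+1$ vacua, all with $\Tor\neq0$. By finiteness the same holds outside a finite set of $t$.
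\end{proof}

\subsection{Orthogonality and torsion}

For a self-map of a compact surface with boundary, lifted to a local system $\mathcal W$, put $\mathrm L=\tr H_1-\tr H_0$. Blow up $\T/\pm$ at a finite invariant set containing the four corners, replacing each point by its circle of directions. A fixed point $z\in X$ has index $-J_z$. On the boundary, a fixed stable direction has index $-1$ and a fixed unstable direction has index $0$. So the Lefschetz formula reads
\begin{equation}\label{eq:lef}
\mathrm L(\varphi)=\sum_{z\in X\text{ not blown up}}J_z\tr(\varphi\mid\mathcal W_z)+\sum_{\text{fixed stable directions }u}\tr(\varphi\mid\mathcal W_u).
\end{equation}
There is one fixed stable direction over $0$. There are $1+J_z$ over a blown-up point $z\in X$.

\begin{proposition}[Orthogonality]\label{prop:orth}
Let $\chi,\chi'$ be vacua at $t\ne\pm1$. Then, summing over all $k+1$ labels,
\[
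\sum_x\psi_\chi(x)\psi_{\chi'}(x)=-\delta_{\chi\chi'}\,m\Tor(\chi).
\]
\end{proposition}

\begin{proof}
The three cone points are permuted cyclically. So \eqref{eq:lef}, with only the corners blown up, also computes $\mathrm L$ on the homology of $\Gamma$.

Let $\chi\ne\chi'$ and $\mathcal W=\Hom(\V',\V)$. Then $H_0=0$, and $\dim H_1(\Gamma;\mathcal W)=2\cdot4-3\cdot2=2$. The boundary circle has $H_1=\mathcal W_v^\kappa$, which also has dimension two. It injects, because the relative $H_2$ is $H^0(\Gamma;\mathcal W)=0$ by duality. So $\mathrm L=1+m/m'$, and \eqref{eq:lef} gives
\[
1+\frac m{m'}=\sum_{x\in X}J_x\,\psi(x)\frac{\psi'(x)}{J_xm'}+(1+m)\Bigl(1+\frac1{m'}\Bigr).
\]
Here we used that doubling permutes $X_-$ and $X_+$. This is the claim for $\chi\ne\chi'$.

For $\chi=\chi'$ take $\mathcal W=\mathfrak{sl}(\V)$. Then $H_1(\Gamma;\mathcal W)$ has dimension three. So it is all of $H_1(\T\smallsetminus0;\mathcal W)$, the cotangent space of $\C^3$ at $\chi$. The eigenvalues of $d\varphi$ have the form $1,\nu,\nu^{-1}$, so $\mathrm L=\tr d\varphi$. Hence
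\[
\tr d\varphi=\sum_{x\in X}J_x\Bigl(\frac{\psi(x)^2}{J_xm}-1\Bigr)+m+1+m^{-1}=3+\frac1m\sum_x\psi(x)^2.\qedhere
\]
\end{proof}

\section{The product formula}\label{sec:product}

This section shows that $\psi_\chi$ is multiplicative. We express the tensor product of two stalks as a twisted homology group, and then take the trace of $\varphi$. Throughout, $t\ne\pm1$.

\subsection{The kernel}

Let $P=(\T\smallsetminus\T[2])/\pm$, a sphere with four punctures. Let $\U$ be the pull-back of $\V$ to $P$ under doubling. Its monodromy at each puncture is conjugate to $\kappa$.

Write $w=e^{\pi in}$. On the part of $P^3$ where $\Delta\ne0$, let $\mathcal K$ be the rank-one local system spanned by the branches of $(\Delta^2)^{n/2}\,dz$. Its monodromy is $w$ for each turn of $\Delta^2$, times the sign character of the double cover $\T\to\T/\pm$ in the variable $z$. As a local system in $z$, it has monodromy $t$ at the points $x\pm y$ and $-w^{-1}$ at the corners. So a small loop about a corner, with coefficient in $\ell$, is a cycle for $\U\otimes\mathcal K$.

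On $U=\{(x,y)\in P^2:x\pm y\notin\T[2]\}$ define a local system by
\[
\mathcal M_{x,y}=H_1\bigl(P\smallsetminus\{x\pm y\};\,\U\otimes\mathcal K\bigr)\big/\ang{\text{the four corner loops}}.
\]
The surface retracts to a wedge of five circles, four of which are the corner loops, and $H_0=0$. So $\mathcal M$ has rank $8-4=4$.

\begin{lemma}[The multiplication kernel]\label{lem:kernel}
For any character $\chi$ for which $\U$ is irreducible, $\mathcal M\cong\U\boxtimes\U$.
\end{lemma}

\begin{proof}
Put $H_x=\partial_x^2-4n(n+1)\wp(2x)$. We claim that $H_x\Delta^n=H_y\Delta^n=H_z\Delta^n$. Directly from the definition,
\[
(\log\Delta)_{xx}-(\log\Delta)_{zz}=4\wp(2x)-4\wp(2z).
\]
The classical identity
\[
\zeta(a)+\zeta(b)+\zeta(c)-\zeta(a+b+c)=\frac{\sigma(a+b)\sigma(b+c)\sigma(c+a)}{\sigma(a)\sigma(b)\sigma(c)\sigma(a+b+c)}
\]
at $(a,b,c)=(x+y+z,\,x-y+z,\,-2x)$ evaluates $\frac12(\partial_x+\partial_z)\log\Delta$. Multiplying by the same expression at $-z$ gives
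\[
(\log\Delta)_x^2-(\log\Delta)_z^2=-4\,\frac{\sigma(2x+2z)\sigma(2x-2z)}{\sigma(2x)^2\sigma(2z)^2}=4\wp(2x)-4\wp(2z).
\]
The claim follows from these two formulae and the symmetry of $\Delta$.

Suppose first that $\U$ is the sheaf of solutions of the Lam\'e equation $H\phi=E\phi$, with $n$ small. The exponents at the corners are $n+1$ and $-n$, and $\ell$ belongs to $n+1$. Integration by parts shows that the integral of $\phi(z)\Delta^n\,dz$ over a twisted cycle solves the same equation in $x$ and in $y$. The integral over a corner loop vanishes, since the integrand is holomorphic at the corner. So integration is a map $\mathcal M\to\U\boxtimes\U$.

This map is not zero. Since $t\ne1$, the segment from $x-y$ to $x+y$ can be regularised to a cycle. On it $z=x+uy$ and $\Delta\sim y(1-u^2)/2$ as $y\to0$. So its integral is asymptotic to a nonzero multiple of $y^{n+1}\phi(x)$. Now $\U\boxtimes\U$ is irreducible on the Zariski open set $U\subset P^2$. Both sides have rank four, so the map is an isomorphism.

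The pairs $(\chi,w)$ form an irreducible threefold, and the traces of the monodromies of both sides are holomorphic functions on it. The Lam\'e equations fill an open subset of it. Indeed, at $n=0$ their monodromy has eigenvalues $e^{\pm\sqrt E/2}$ and $e^{\pm\tau\sqrt E/2}$, so the map $(n,E,\tau)\mapsto(\chi,w)$ has rank three at generic points near $n=0$. Irreducibility of $\U$ is a nonempty Zariski open condition. Hence $\mathcal M$ and $\U\boxtimes\U$ always have the same character, and they are isomorphic whenever the second is irreducible.
\end{proof}

\subsection{The trace}

\begin{proposition}[The product formula]\label{prop:product}
For every vacuum at $t\ne\pm1$, the linear form $\psi$ is multiplicative for \eqref{eq:ring}.
\end{proposition}

\begin{proof}
\emph{Step 1: $\U$ is irreducible.} The group $\pi_1(P)$ is normal in $\Gamma$ and contains the non-scalar element $\kappa$. If $\U$ were reducible, Clifford's theorem would give a basis in which $\Gamma$ is monomial and $\kappa$ is diagonal. Exactly two of the $r_i$ would be antidiagonal. So two coordinates of $\chi$ would vanish, and the third would not, as $t\ne-1$. Then $\chi$ would be fixed by twisting with exactly one nonzero class in $H^1(\T;\Z/2)$. But $\varphi$ fixes $\chi$ and permutes these classes cyclically.

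\emph{Step 2: the action of $\varphi$.} Transport along $\tau_s$ lifts $\varphi$ to $\mathcal K$. At a fixed point $(x,y,z)$ it acts by $J_z\,t^{p(x,y,z)}$, the sign coming from $dz$. So $\varphi$ acts on $\mathcal M$. By Lemma~\ref{lem:kernel} and Schur's lemma, this action is $C\,\varphi\otimes\varphi$ for a constant $C$.

Let $x_0,y_0\in X\cup\{0\}$. Choose the base point of $U$ shown in the table, with $\delta>0$ small. Its image under $\varphi$ is brought back to it by rescaling $\delta$. In the last row one also needs a half turn of $x$ about $x_0$, which we take to be positive. Let $f$ be the resulting self-map of the fibre $P\smallsetminus\{x\pm y\}$. With the convention $\psi(0)=1+m$,
\begin{equation}\label{eq:schur}
\tr(f\mid\mathcal M_{x,y})=C\,\psi(x_0)\psi(y_0).
\end{equation}
Put $p_0=p(x_0,y_0,0)$. It vanishes in the last three rows.
\begin{center}
\begin{tabular}{llcc}
\toprule
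case & base point & discs & loop at $0$\\
\midrule
$x_0\ne y_0$, both in $X$ & $(x_0,y_0)$ & $0$ & $t^{p_0}$\\
$x_0\in X$, $y_0=0$ & $(x_0,\delta v)$ & $\psi(x_0)$ & $t^{p_0}$\\
$x_0=y_0=0$ & $(2\delta v,\delta v)$ & $2(1+m)$ & $1$\\
$x_0=y_0\in X_-$ & $(x_0+\delta v,x_0)$ & $1+m$ & $1$\\
$x_0=y_0\in X_+$ & $(x_0+\delta v,x_0)$ & $t-m$ & $t$\\
\bottomrule
\end{tabular}
\end{center}

\emph{Step 3: the outer surface.} Up to isotopy, $f$ has the following model. Blow up $\T/\pm$ at the corners and at $x_0\pm y_0$, and let $\varphi$ act. Into each boundary circle glue a disc. The disc is the tangent plane, taken modulo $\pm$ at a corner, and it contains the nearby punctures magnified by $1/\delta$. The number $\mathrm L$ is additive over these pieces, since it vanishes for an orientation-preserving homeomorphism of a circle.

Along a stable direction all small arguments of $\Delta$ are real multiples of $v$, which do not wind. So the winding of $\Delta$ there is still $p$. By \eqref{eq:lef} the outer surface contributes
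\[
S+t^{p_0}(1+m),\qquad S=\sum_{z\in X}N_{x_0y_0z}\,t^{p(x_0,y_0,z)}\psi(z).
\]

\emph{Step 4: the discs.} A disc which is moved, or which has only one puncture, contributes $0$. In each of the last four rows there is one disc with $j\ge2$ punctures. They lie on the line $\R v$, and $p=0$ at the centre of the disc.

In rows three and four, and in row two with $x_0\in X_-$, the map on this disc is $\lambda\varphi$. It fixes $\R v$ pointwise and is isotopic to the identity. So $\mathrm L$ is $j-1$ times the trace on a stalk of $\U$.

In row two with $x_0\in X_+$, the map is isotopic to a half turn. Its only fixed point is the centre, which has index $1$, and there $dz$ changes sign. So $\mathrm L=\psi(x_0)$ again.

In row five the disc at $0$ turns together with its second puncture $x-y$. On it $\Delta\sim(z^2-(x-y)^2)/2z$, so $\Delta^n\,dz$ is multiplied by $-w$. The map is therefore isotopic to the identity, and acts on a stalk by $-w\kappa\varphi_v$. This operator has eigenvalue $t$ on $\ell$, and its other eigenvalue is $-m$.

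This proves the last two columns of the table. The other three corner loops are permuted cyclically, so they contribute no trace. Hence
\begin{equation}\label{eq:trace}
C\,\psi(x_0)\psi(y_0)=S+t^{p_0}(1+m)+(\text{discs})-(\text{loop at }0).
\end{equation}
For $C=1$ the five cases are exactly the relations \eqref{eq:ring}, evaluated on $\psi$.

\emph{Step 5: $C=1$.} In row two the disc has $H_1\cong\U_{x_0}$, carried by the segment between its punctures. This space injects into $\mathcal M$: a relation with the corner loops would come from an invariant section outside the disc, and there is none by Step~1. A half turn of $y$ about $0$ reverses the segment and multiplies $\Delta^n$ by $w$. So it acts on this space by $-w$, and the space is $\U_{x_0}\otimes\ell$. Comparing the traces of $f$ on it gives $C\psi(x_0)=\psi(x_0)$. Finally, some $\psi(x_0)$ is nonzero, for otherwise row one of \eqref{eq:trace} would read $0=t^{p_0}m$.
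\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By Lemma~\ref{lem:count} and Proposition~\ref{prop:orth}, for generic $t$ the $k+1$ vectors $\psi_\chi$ are orthogonal and non-isotropic, so they are a basis. By Proposition~\ref{prop:product} they identify the specialised algebra with $\C^{k+1}$. Associativity is a polynomial identity in $w$, so it holds identically.
\end{proof}

The same orthogonality gives, for generic $t$ and every $u\in\B_\varphi$,
\begin{equation}\label{eq:verlinde}
\varepsilon(\Omega^gu)=\sum_\chi\bigl(-m\Tor(\chi)\bigr)^{g-1}\psi_\chi(u).
\end{equation}

\part{Signatures}\label{part:two}

\section{The ring at \texorpdfstring{$t=-1$}{t=-1}}\label{sec:minus}

This section shows that a small part of the multiplication table at $t=-1$ determines the rest.

Take $w=i$ and put $\hat x=t^{-p(0,0,x)}x$, $\hat b=b$, $\hat o=o$. By Lemma~\ref{lem:p} these span a ring $W$ over $\Z$, with
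\[
\varepsilon(\hat x\hat y)=J_x\delta_{xy},\qquad \varepsilon(\hat x\hat y\hat z)=N_{xyz}(-1)^{\hat p(x,y,z)},\qquad \Omega=\sum_xJ_x\hat x^2 .
\]
We drop the hats until Section~\ref{sec:hyp}. Since $\hat p(x,y,0)$ is even,
\begin{equation}\label{eq:b}
(b-1)x=b^2-1=b+\sum_{y\in X}J_y\,y\qquad(x\in X).
\end{equation}
On the nonzero ideal generated by $b-1$, each $x\in X$ therefore acts as $b+1$, and $b^2+b+1$ acts as $0$. Put $\omega=e^{2\pi i/3}$. It follows that
\begin{equation}\label{eq:Phi}
\Phi(b)=\omega,\qquad \Phi(x)=1+\omega\quad(x\in X)
\end{equation}
is a character of $W$, and that $\Phi,\bar\Phi$ are the only characters with $b\ne1$. Also
\[
x^2=J_x+(1+J_x)\,b+\Sigma_x\quad(x\in X),\qquad \Sigma_x\in\Z^X,\qquad \Sigma_x\equiv[2x]+\sum_{y\in X}y\pmod2,
\]
where $[2x]$ is the basis element labelled by the point $2x$. Since $|X|$ is even, the $\Sigma_x$ are linearly independent modulo $2$. So the squares of the basis elements span $W/2W$. Thus the Frobenius map of $W/2W$ is bijective, and $W/2W$ is a product of finite fields.

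Call a commutative ring structure $W'$ on the same lattice \emph{admissible} if it has unit $o$, the same form $\varepsilon(xy)$, and the same reduction modulo $2$ as $W$.

\begin{lemma}[Squares determine the ring]\label{lem:squares}
Let $W'$ be admissible. Suppose that $b^2$ is the same in $W$ and $W'$, and that $x^2$ is the same modulo $\Z b$ for all $x\in X$. Then $W'=W$.
\end{lemma}

\begin{proof}
Otherwise the products differ by $2^j\delta$, with $j\ge1$ and $\delta\not\equiv0\pmod 2$. Modulo $2$, $\delta$ is a Hochschild cocycle of the separable algebra $W/2W$. So
\[
\delta(x,y)=B(x)y+xB(y)+B(xy)
\]
for some linear map $B$. Then $B(x^2)=\delta(x,x)$ is a multiple of $b$ for every basis element $x$. Hence $B=\phi(\cdot)\,b$ for a linear form $\phi$, and $\phi(b^2)=0$. The relation $\varepsilon(\delta(x,b))=0$ gives $\phi(x)=\phi(b)\varepsilon(bx)$. Taking $x=b^2$ gives $\phi(b)=0$, as $\varepsilon(b^3)=1$. So $B=0$, a contradiction.
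\end{proof}

\begin{lemma}[The $A_-$ squares suffice]\label{lem:rigid}
Let $W'$ be admissible, with structure constants bounded in absolute value by the fusion coefficients. Suppose that \eqref{eq:b} holds in $W'$ and that \eqref{eq:Phi} is a character of $W'$. Suppose also that $\varepsilon(x^2e)$ is the same as in $W$ for $x\in X_-$ and $e\in X\smallsetminus\{[2x]\}$. Then $W'=W$.
\end{lemma}

\begin{proof}
By \eqref{eq:b} we can write $x^2=J_x+(1+J_x)b+\Sigma'_x$ in $W'$. For $x\in X_-$ only one coefficient of $\Sigma'_x$ is unknown, and $\Phi$ determines it. So $\Sigma'_x=\Sigma_x$ for $x\in X_-$.

Let $y\in X_+$ and $x\in X$. The fusion product of $x$ and $y$ is multiplicity free. So in both rings $\varepsilon(x^2y^2)=\varepsilon((xy)^2)$ is the sum of $J_e$ over its summands $e$. This sum is $-1$ if $x\in X_-$, is $1$ if $y\ne x\in X_+$, and is $0$ if $x=y$. Hence
\[
\varepsilon(\Sigma_x\Sigma_y)=\varepsilon(\Sigma'_x\Sigma'_y)=-\delta_{xy}\qquad(x\in X,\ y\in X_+).
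\]
So $(\Sigma_y)_{y\in X_+}$ and $(\Sigma'_y)_{y\in X_+}$ are orthonormal bases of one negative definite space, namely the orthogonal complement of the $\Sigma_x$ with $x\in X_-$. Their inner products are integers, so they differ by a signed permutation. Reduction modulo $2$ shows that the permutation is trivial. The signs are $+$, because $\Phi(\Sigma_y)=\Phi(\Sigma'_y)=1+\omega$. Now apply Lemma~\ref{lem:squares}.
\end{proof}

\section{The category and its Hermitian structure}\label{sec:cat}

This section states the results we quote, computes the phase of the finite quantum dilogarithm, and makes $\D_\varphi$ Hermitian.

\subsection{The finite quantum dilogarithm}

Write $\mathbf e(z)=e^{2\pi iz}$. Let $\gamma$ be $\varphi$ or $\varphi^2$, let $\tau^*>0$ be its attracting fixed point, and let $\mu_\gamma$ be its eta multiplier. For $0\ne x\in\ker(\gamma-1)\subset\T$, the function $F^+_\gamma$ of \cite{RW} is
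\[
E_\gamma(x)=\mu_\gamma\lim_{\tau\to\tau^*}\frac{(\mathbf e(z_\tau(x));\mathbf e(\tau))_\infty}{(\mathbf e(z_{\gamma\tau}(x));\mathbf e(\gamma\tau))_\infty},
\]
and $E_\varphi(0)=\lambda^{1/2}$. It satisfies $|E_\gamma(x)E_\gamma(-x)|=1$ for $x\neq0$ \cite[Thm.~2]{RW}.

\begin{lemma}[The phase]\label{lem:phase}
There are constants $c_1,c_2$ of modulus one such that, for $x\ne0$,
\[
E_\varphi(x)\in c_1e^{\pi i\dd(x)}\,\R_{>0},\qquad E_{\varphi^2}(x)\in c_2e^{\pi i(\dd(x)+\dd(\varphi x))}\,\R_{>0}.
\]
Moreover $\overline{E_\gamma(x)}E_\gamma(-x)=1$ and $E_{\varphi^2}(\varphi x)=E_{\varphi^2}(x)$.
\end{lemma}

\begin{proof}
For generic $x\in\T$ choose the lift with $z=z_\tau(x)=\alpha\tau+\alpha'$ and $0<\alpha,\alpha'<1$. Put $\Lambda_x(\tau)=\sum_{j\ge0}\log(1-\mathbf e(z+j\tau))$, and split it into an odd and an even part.

The odd part $O_x=\frac12(\Lambda_x-\Lambda_{-x})$ satisfies $O_{Lx}(L\tau)=O_x(\tau)$. For $S=\begin{psmallmatrix}0&-1\\1&0\end{psmallmatrix}$, Shintani's product formula \cite[\S2.3]{RW} gives
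\[
O_x(\tau)-O_{Sx}(S\tau)=\log\mathcal S(z;\tau).
\]
Here $\mathcal S$ is the double sine function, and the branch is fixed by the vanishing of both sides at $\alpha=\alpha'=\frac12$. The right side continues analytically to $\tau>0$, and it is real there because $0<z<1+\tau$. Now $R=LSL$, and $L$ and $R$ preserve the positive axis. So $O_x(\tau)-O_{\gamma x}(\gamma\tau)$ continues to a real function on $\tau>0$.

For the even part, $\Lambda_x+\Lambda_{-x}+\pi iB_2(\alpha)\tau$ is, up to a constant, a logarithm of the Siegel function $g_x(\tau)$. The ratio $g_{\gamma x}(\gamma\tau)/g_x(\tau)$ is a constant of modulus one. Up to a factor independent of $\tau$ and a factor independent of $x$, the function $g_x$ is the Klein form that defines $\dd$.

Now let $x\ne0$ be fixed by $\gamma$, and approach it through the generic points $x+\delta v$, $\delta\downarrow0$. Their images approach $x$ from the same side. So the limits $\Lambda_{\pm x}$ are the same at $\tau$ and at $\gamma\tau$, and the inequalities $0<z<1+\tau$ persist. At $\tau^*$ the Bernoulli terms cancel. So the argument of $E_\gamma(x)/\mu_\gamma$ is half the change in $\arg g_x$ from $\gamma\tau_1$ to $\tau_1$. This proves the two displayed formulae.

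The third statement follows because $\dd$ is even. For the last, write $\Lambda_x(\tau)-\Lambda_x(\varphi^2\tau)$ as a sum of two differences, through $\Lambda_{\varphi x}(\varphi\tau)$. Each has a limit at $\tau^*$, and replacing $x$ by $\varphi x$ exchanges the two limits.
\end{proof}

\subsection{The near-group category and its centre}

Put $G=A_-$, $N=k-2$, $\beta=E_\varphi/\sqrt N$, $\mu=\mu_\varphi$ and $d=\lambda^{-1}-1<0$. Let $a$ be the Gaussian of \cite{RW} on $G$. It is even, its values are roots of unity of odd order, and $\ang{g,h}=a(g)a(h)/a(g+h)$ is a non-degenerate bicharacter. By \cite[Thm.~2]{RW},
\begin{equation}\label{eq:RW}
a(g)\beta(g)\beta(-g)=\frac1N\quad(g\ne0),\qquad \sum_h\ang{g,h}\beta(h)=\sqrt N\mu\,a(g)\beta(g).
\end{equation}
With Lemma~\ref{lem:phase} this gives $\bar\beta=a\beta$.

\emph{The category \cite{Iz,RW}.} Take the Leavitt algebra on generators $S_g,T_g$ ($g\in G$) with dual generators $S'_g,T'_g$. Izumi's formulae are $\alpha_g(S_h)=S_{g+h}$, $\alpha_g(T_h)=\ang{g,h}T_h$ and
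\begin{align*}
U(g)&=\textstyle\sum_h\ang{g,h}S_hS'_h+\sum_hT_{h-g}T'_h,\\
\rho(S_g)&=\Bigl(\textstyle\frac1d\sum_h\ang{g,h}S_h+\frac1{\sqrt d}\sum_ha(h)T_{h-g}T_{-h}\Bigr)U(-g),\\
\rho(T_g)&=\textstyle\frac\mu{\sqrt{Nd}}\sum_{h,j}\ang{j,g-h}S_hT'_j+\frac1{\mu a(g)\sqrt N}\sum_{h,j}\ang{h,g+j}T_hS_jS'_j\\
&\quad+\textstyle\sum_{h,j}a(h)\beta(g+h)\ang{j,g}T_{h+j}T_{-h}T'_j .
\end{align*}
The images of the dual generators are the formal adjoints. In these, roots of unity are inverted, $\sqrt d$ is unchanged, and $\beta(g)$ becomes $a(g)\beta(-g)$. By \cite{RW} these endomorphisms generate a fusion category $\mathcal C$. It is spherical with $\dim\rho=d$, and $\rho^2=\sum_g\alpha_g+N\rho$. We have $\alpha_g\rho=\rho$, and $U(g):\rho\to\rho\alpha_g$, $S_g:\alpha_g\to\rho^2$, $T_g:\rho\to\rho^2$ are intertwiners.

\emph{The centre \cite[\S6]{Iz}, \cite[\S\S1.4, 4]{GRW}.} A half-braiding on $y$ consists of maps $\E(\zeta):y\zeta\to\zeta y$. The $\alpha_g$ carry the half-braidings $\E(\alpha_h)=\ang{g,h}$, $\E(\rho)=a(g)U(g)$. As $N$ is odd, they form a modular subcategory. Let $\D_\varphi$ be its centraliser, which is modular by \cite{Mu}. By \cite{GRW} the simple objects of $\D_\varphi$ are labelled by $\{o,b\}\sqcup X$, and the fusion rules are $N_{xyz}$. Their underlying objects are
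\[
o=1,\qquad b=1+\rho,\qquad [g]=\alpha_g+\alpha_{-g}+\rho\quad(g\in X_-),\qquad [l]=\rho\quad(l\in X_+).
\]
In particular $J_x$ is the sign of $\dim x$.

Let $e\ne o$ be simple in $\D_\varphi$. Since $e$ centralises $\alpha_h$, the map $\E(\alpha_h)$ is $\overline{\ang{g,h}}$ on a summand $\alpha_g$, and $\overline{a(h)}U(-h)$ on the summand $\rho$. Write $\E(\rho)$ in blocks. The relation $\E(\rho)=\alpha_h(\E(\rho))\E(\alpha_h)$ shows three things:
\begin{itemize}
\item the block $\alpha_g\to\alpha_{g'}$ vanishes unless $g'=-g$;
\item the block $\alpha_g\to\rho$ is a multiple $s_gT_g$;
\item the block $\rho\to\rho$ has the form
\end{itemize}
\begin{equation}\label{eq:block}
\E_e=\theta_e\sum_ha(h)S_hS'_h+\sum_{u,j}\xi_e(u)\,\overline{a(j)\ang{j,u}}\;T_uT'_j .
\end{equation}
For $e=[l]$ with $l\in X_+$, the number $\theta_e$ is a root of unity, and $a\xi_e$ is a multiple of the unknown in Izumi's second system of equations. Garoufalidis--Radchenko--Wheeler solve that system by $E_{\varphi^2}$. In our notation their result is
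\begin{equation}\label{eq:GRW}
\xi_{[l]}(u)=\nu_l\,N^{-1/2}\,a(u)\,E_{\varphi^2}(l-u),\qquad |\nu_l|=1 .
\end{equation}

\subsection{The Hermitian structure}

Define an antilinear anti-involution of the Leavitt algebra by
\[
S_g^\dagger=-S'_{-g},\qquad T_g^\dagger=T'_{-g}.
\]
It carries $\alpha_g$ to $\alpha_{-g}$ and fixes $U(g)$. It commutes with $\rho$: this is seen term by term in Izumi's formulae, using $\overline{\sqrt d}=-\sqrt d$ and $\bar\beta=a\beta$. So $\dagger$ is a contravariant tensor involution of $\mathcal C$. It moves the invertible objects, so it does not make $\mathcal C$ Hermitian.

It acts on the centre by $\E\mapsto(\E^\dagger)^{-1}$, and it preserves $\D_\varphi$. There it fixes every simple object up to isomorphism. For $o$, $b$ and $X_-$ this is clear from the underlying objects. For $e=[l]$ with $l\in X_+$, formula \eqref{eq:block} reduces $\E_e\E_e^\dagger=1$ to $N\xi_e(u)\overline{\xi_e(-u)}=1$. This follows from \eqref{eq:GRW} and Lemma~\ref{lem:phase}.

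Replace $\D_\varphi$ by the equivalent category of pairs $(y,\mathsf h)$, where $\mathsf h:y\to y^\dagger$ is an isomorphism with $\mathsf h^\dagger=\mathsf h$. Put $f^*=\mathsf h^{-1}f^\dagger\mathsf h$. This adjoint respects tensor products and makes the braiding unitary. The twists are roots of unity and the dimensions are real. So, after rescaling the forms on dual objects, $\D_\varphi$ is Hermitian in the sense of \cite{Tu}. We normalise $\mathsf h$ on each simple object $e\ne o$ to be $1$ on its summand $\rho$.

\section{The signature ring}\label{sec:sig}

Let $W'$ be the signature ring of this Hermitian structure. This section verifies the hypotheses of Lemma~\ref{lem:rigid}. A signature has the parity of the dimension and is bounded by it, so the conditions on the reduction and on the size of the structure constants are automatic.

\begin{lemma}[The forgetful functor]\label{lem:forget}
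In $W'$ we have $\varepsilon(xy)=J_x\delta_{xy}$, the relations \eqref{eq:b} hold, and \eqref{eq:Phi} is a character.
\end{lemma}

\begin{proof}
Let $x\ne o$ be simple and $0\ne r:o\to x\otimes x$. Write $(r^*\otimes1)(1\otimes r)=\nu$. Then $r^*r/\nu$ is $\dim x$ times the Frobenius--Schur indicator of $x$. Since $\rho$ occurs once in $x$, this is the indicator of $\rho$, which is $1$ because $S_0'\rho(S_0)=1/d$. Let $cS_0$ be the component of $r$ in $\rho^2$. Reading $\nu$ on the summand $\rho$ gives $\nu=-|c|^2/d>0$. So $\varepsilon(x^2)=J_x$.

For a Hermitian object $y$ put
\[
\Phi'(y)=\sig\Hom_{\mathcal C}(1,y)+\vartheta\,\sig\Hom_{\mathcal C}(\rho,y),\qquad \vartheta=1+\omega .
\]
In a tensor product, the summands involving $\alpha_g$ and $\alpha_{-g}$ with $g\ne0$ pair hyperbolically. The spaces $\Hom(1,\rho^2)$ and $\Hom(\rho,\rho^2)$ have signatures $-1$ and $1$, and $\vartheta^2=-1+\vartheta$. So $\Phi'$ is a character of $W'$. It has $\Phi'(x)=\vartheta$ on $X$, and $\Phi'(b)=\varsigma+\vartheta$ for a sign $\varsigma$.

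Among the simple objects only $o$ and $b$ contain $1$. So $\Phi'$ determines the coefficient of $b$ in every product. For $x,y\in X$ it is $-\varsigma(1+J_x\delta_{xy})$ in $xy$, and it is $-\varsigma$ in $bx$ and in $b^2$. By the symmetry of $\varepsilon(xyz)$,
\[
bx=-\varsigma\Bigl(x+b+\sum_{y\in X}J_yy\Bigr),\qquad b^2=1-\varsigma\Bigl(b+\sum_{y\in X}J_yy\Bigr).
\]
Applying $\Phi'$ to the first relation gives $\vartheta^2+\varsigma\vartheta=-1$. Hence $\varsigma=-1$.
\end{proof}

Write $c\sim c'$ if $c/c'$ is a positive real number times a root of unity of odd order. Two nonzero real numbers are equivalent exactly when they have the same sign.

\begin{lemma}[The half-braidings]\label{lem:xi}
For each $e\in X\cup\{b\}$ there is a constant $c_e\ne0$ such that
\[
\xi_e(u)\sim c_e\,e^{\pi i(\dd(u+e)+\dd(u-e))}\qquad(u\in G,\ u\ne\pm e).
\]
\end{lemma}

\begin{proof}
For $e\in X_+$ this is \eqref{eq:GRW} with Lemma~\ref{lem:phase}. Otherwise $e$ has invertible summands $\alpha_{\pm g}$, with $g=0$ for $b$. They do not form a subobject in the centre, so we may choose the sign of $g$ so that $s_g\ne0$.

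Take the block $\alpha_g\to\rho$ of the half-braiding relation $\rho(\E(\rho))\,\E(\rho)\,e(T_0)=T_0\,\E(\rho)$, and multiply it on the left by $\rho(T'_u)$. The term passing through $\alpha_{-g}$ begins with $\rho(T_{-g})$, so it drops out. What is left is
\[
\rho(T'_u\E_e)\,T_gT_0=\rho(T'_u)\,T_0T_g .
\]
Izumi's formulae give $\rho(T'_j)T_gT_h=a(j)\overline{\ang{g,j}}\,\beta(h-j)\,T_{g+h}$. So, by \eqref{eq:block},
\[
\xi_e(u)\sum_j\overline{\ang{j,u+g}}\,\beta(-j)=a(u)\beta(g-u).
\]
By \eqref{eq:RW} this says $\xi_e(u)=\sqrt N\mu^{-1}a(u)\beta(g-u)\beta(-g-u)$. Now apply Lemma~\ref{lem:phase}.
\end{proof}

\begin{proposition}[The signs]\label{prop:signs}
For $x\in X_-$ and $e\in X\smallsetminus\{[2x]\}$, we have $\varepsilon(x^2e)=(-1)^{\hat p(x,x,e)}$ in $W'$.
\end{proposition}

\begin{proof}
Write $x=[h]$, with the sign of $h$ chosen so that $s_h\ne0$. Let $y\in X_-\cup\{b\}$ have a summand $\alpha_g$ with $s_g\ne0$. For the moment let $e\in X\cup\{b\}$ be any label with $h\pm g\pm e\ne0$ for all signs. Then $\Hom(y\otimes e,x)$ is spanned by one map $f$.

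The only components of $f$ into the summands $\alpha_{\pm h}$ come from $\rho\otimes\rho$. Call them $f_\pm S'_{\pm h}$. They are nonzero, since $f$ is onto. Let $f_0$ be the scalar component $\alpha_g\otimes\rho\to\rho$, and let $C_\pm$ be the blocks $\rho\to\alpha_{\pm h}$ of the half-braiding of $x$. Since $f$ intertwines the half-braidings, the block from $\alpha_g\otimes\rho$ to $\alpha_{\pm h}$ gives
\[
f_\pm\,\rho(S'_{\pm h})\,s_gT_g\,\alpha_g(\E_e)=f_0\,C_\pm .
\]
Here $\rho(S'_{\pm h})T_g=d^{-1/2}\,\overline{a(g\pm h)}\,U(\pm h)T'_{-g\mp h}$. Write $C_\pm T_0=c_\pm U(\pm h)$, and multiply the relation on the right by $T_0$. We obtain
\[
f_\pm\,s_g\,d^{-1/2}\,\xi_e(-g\mp h)\sim f_0\,c_\pm,
\]
and the left side is nonzero by Lemma~\ref{lem:xi}.

The form on $x$ pairs $\alpha_h$ with $\alpha_{-h}$. Reading the real scalar $ff^*$ on $\alpha_h$ therefore gives $f_+\overline{f_-}$ times a constant that depends only on $x$. The sign of $ff^*$ is $\varepsilon(xye)$, and $f_+\overline{f_-}\sim f_+/f_-$. So
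\[
\varepsilon(xye)\sim K_x\,\frac{\xi_e(h-g)}{\xi_e(-h-g)},
\]
with $K_x$ independent of $y$ and $e$.

Take $y=e=b$. The left side is $1$ by \eqref{eq:b}, and the ratio is $\sim1$ by Lemma~\ref{lem:xi}. So $K_x\sim1$. Now take $y=x$ and $g=h$. Then
\[
\varepsilon(x^2e)\sim e^{-\pi i(\dd(2h+e)+\dd(2h-e)-2\dd(e))}=(-1)^{\hat p(x,x,e)}\,e^{-8\pi i\dd(h)} .
\]
By \eqref{eq:RW} and Lemma~\ref{lem:phase}, $e^{2\pi i\dd(h)}=c_1^{-2}\,\overline{a(h)}$ for all $h\ne0$ in $G$. Since $\dd(2h)-4\dd(h)\in\Z$ by Lemma~\ref{lem:p}, we have $c_1^6=1$. So the last factor has odd order.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Lemma~\ref{lem:forget}, Proposition~\ref{prop:signs} and Lemma~\ref{lem:rigid} give $W'=W$.

Let $\star$ be a second Hermitian structure. Then $\Theta(f)=(f^*)^\star$ is a linear tensor functor fixing all objects. Where $\Theta$ is a scalar on a space $\Hom(e,x\otimes x)$, that scalar is real, and the two signatures differ by its sign. Let $\nu_x$ be its value on $\Hom(o,x\otimes x)$.

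For $y\in X_+$ the object $x\otimes y$ is multiplicity free, so $\Theta$ is trivial on its endomorphisms. Bending two legs shows that $\Theta=\nu_y/\nu_x$ on $\Hom(x\otimes x,y\otimes y)$. Every $e\in X$ occurs once in some $y\otimes y$. Hence $\Theta$ is a scalar $\nu_x\mu_e$ on $\Hom(e,x\otimes x)$, with $\mu_e$ real and independent of $x$. Define $\mu_b$ in the same way from the line $\Hom(b,b\otimes b)$.

Rotating $\Hom(e,x\otimes x)$ onto its dual $\Hom(x\otimes x,e)$ gives $\nu_e\mu_e^2=1$. So every $\nu_e$ is positive. After multiplying each basis element $e$ by the sign of $\mu_e$, the second signature ring satisfies the hypotheses of Lemma~\ref{lem:squares}. So it too is $W$.
\end{proof}

\section{Torsion and the trace field}\label{sec:hyp}

This section passes to the limit $t\to-1$ in \eqref{eq:verlinde}.

\begin{proof}[Proof of Theorem~\ref{thm:C}]
A pants decomposition splits a state space orthogonally into tensor products of three-point spaces. As in \cite{DM}, and by Theorem~\ref{thm:B}, this gives
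\[
\sig V_g(x_1,\dots,x_n)=\varepsilon(\Omega^g\hat x_1\cdots\hat x_n)\quad\text{in }W .
\]
Let $w\to i$ through generic values. By Lemma~\ref{lem:count} we may assume that the $k+1$ vacua converge. The numbers $\psi_\chi(x)$ are eigenvalues of bounded matrices, so we may assume that they converge too.

At a parabolic limit, $\V$, $\iota$, $\ell$ and the normalised lift of $\varphi$ all converge. So the limit of $\psi$ is $\psi_\chi$, with $m=1$. If $\Tor(\chi)\ne0$ there is exactly one branch through $\chi$. If $\Tor(\chi)=0$ the branches contribute nothing to \eqref{eq:verlinde}, since $g\ge2$.

Two branches tend to $(0,0,0)$, where $\Tor=3$. There $\varphi_v$ normalises the quaternion group and permutes its three axes cyclically. So it has order three in $PGL(2,\C)$, and $m\to\omega^{\pm1}$. The trace of $b$ on $W$ is real, so both values occur. The two limits are therefore $\Phi$ and $\bar\Phi$. Together they contribute $2\operatorname{Re}\bigl((-3\omega)^{g-1}(1+\omega)^n\bigr)$. This proves the formula.

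The hyperbolic holonomy restricted to the fibre has four lifts to $SL(2,\C)$. Since $\varphi-1$ is invertible modulo $2$, exactly one lift $\chi_0$ is fixed. It is parabolic, and $\Tor(\chi_0)\ne0$ by infinitesimal rigidity \cite[Ch.~3]{McM}. In a Frobenius algebra $\varepsilon(\Omega u)$ is the trace of multiplication by $u$. So the trace form is non-degenerate on the local factor of $W\otimes\Q$ at $\psi_{\chi_0}$. That factor is therefore the field generated by the values of $\psi_{\chi_0}$.

Replacing $w=i$ by $-i$ changes the signs of both $\psi(x)$ and $t^{p(0,0,x)}$ for $x\in X_+$, and so leaves $\psi(\hat x)$ unchanged. Hence $\chi\mapsto\psi_\chi|_W$ commutes with $\operatorname{Aut}(\C)$. By the limit of Proposition~\ref{prop:orth}, this map is injective on the parabolic vacua with $\Tor\ne0$. So $\chi_0$ and $\psi_{\chi_0}$ have the same field of definition, which is the trace field of the fibre group.

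Finally $H_1(M_\varphi;\Z/2)=\Z/2$, so the fibre group lies in the subgroup generated by squares. It is also normal and non-elementary. So its trace field is the invariant trace field of $M_\varphi$ \cite[\S4.3]{MR}.
\end{proof}

\section{\texorpdfstring{The worked example: $L^3R^3$}{The worked example: L3R3}}\label{sec:example}

This section checks Theorem~\ref{thm:C} against the torsions computed in \cite{Ev}.

In genus two the signature is $\sum J_xJ_yJ_zN_{xyz}^2$, summed over all labels. Counting the triples with $x\pm y\pm z=0$ gives $\sig V_2=2k^2-4k+3$. So, for every word of odd trace,
\[
\sum_{\chi\ \mathrm{parabolic}}\Tor(\chi)=-2k(k-2).
\]
In order to exclude the Markov locus, Evans computed the characteristic polynomial of $\Tor$ on it for two words:
\begin{align*}
LR^3:&\quad (u-3)^2\,(u^4+30u^3+356u^2+1394u+2091),\\
L^3R^3:&\quad (u-3)^2\,(u-7)^2\,(u^4+106u^3+3604u^2+43190u+90699)^2 .
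\end{align*}
The factor $(u-3)^2$ belongs to the quaternionic character. The other roots sum to $-30$ and to $-198$, as required for $k=5$ and $k=11$.

For $L^3R^3$ the category has the fusion rules of the Haagerup double, with the Galois-conjugate dimensions. Let $u_1,\dots,u_4$ be the roots of its quartic. Then for $g\ge2$
\[
\sig V_g=2(-7)^{g-1}+2\sum_{j=1}^4(-u_j)^{g-1}+2\cdot3^{g-1}\cos\frac{\pi(g-1)}3 .
\]
In genus two the state space has dimension $1401$ and signature $201$. In genus three the signature is $8145$.

\end{document}
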